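\documentclass[11pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tw}{\operatorname{tw}}

\title[Rotunda graphs and reduced clique graphs]{Rotunda graphs and reduced clique graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rotunda graph of a supersolvable saturated matroid records how its maximal round flats fit together.
Mayhew and Probert proved that these graphs are exactly the reduced clique graphs of chordal graphs.
We give a short proof, based on the graph in which two elements are adjacent when they lie in a common round flat.
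One rank identity turns separations of this graph into modular covers of the matroid.
The same identity leads to their theorems on rotunda trees and tree-width, and shows that the latter does not need saturation.
\end{abstract}

\maketitle

\section{Introduction}

The link between chordal graphs and modular flats goes back to Stanley \cite{Stanley}.
A flat $F$ of a matroid $M$ is \emph{modular} if every flat $X$ satisfies $r(F)+r(X)=r(F\cup X)+r(F\cap X)$, and $M$ is \emph{supersolvable} if some chain of modular flats has a member of each rank $0,1,\ldots,r(M)$.
A graphic matroid is supersolvable precisely when its graph is \emph{chordal}, meaning that all its induced cycles are triangles.

Mayhew and Probert \cite{MP}, building on the thesis \cite{Probert}, extended this analogy to cliques.
Call a flat \emph{round} if it is not the union of two smaller flats, and call a matroid \emph{saturated} if all its round flats are modular.
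The maximal round flats are the \emph{rotunda} of the matroid.
A \emph{modular cover} of $M$ is a pair of modular flats, both different from $E(M)$, whose union is $E(M)$.
When $M$ is supersolvable and saturated, its \emph{rotunda graph} $R(M)$ has the rotunda as vertices.
Distinct rotunda $R$ and $R'$ are adjacent if $R\cap R'\ne\emptyset$ and some modular cover $(A,B)$ satisfies
\begin{equation}
\label{certificate}
R\subseteq A,\qquad R'\subseteq B,\qquad A\cap B=R\cap R'.
\end{equation}

The model for this definition is the \emph{reduced clique graph} $C_{R}(G)$ of a chordal graph $G$, due to Galinier, Habib, and Paul \cite{GHP}.
Its vertices are the maximal cliques of $G$.
Two of them, $C$ and $C'$, are adjacent if $C\cap C'$ is non-empty and meets every path from $C-C'$ to $C'-C$.
Our purpose is to give a short proof of the following result \cite[Theorem 1.1]{MP}.

\begin{theorem}
\label{main}
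Up to isomorphism, the rotunda graphs of supersolvable saturated matroids are precisely the reduced clique graphs of chordal graphs.
\end{theorem}

The proof in \cite{MP}, which is the only one we know, first reduces to connected matroids.
It then builds a $2$-connected chordal graph by induction on the rank.
Five compatibility conditions are maintained, and a case analysis follows both kinds of adjacency through each step.
For the converse, it duplicates the cut-vertices of a chordal graph and compares the two kinds of adjacency afresh for $2$-connected graphs.

We instead define the chordal graph outright.
Let $\Gamma(M)$ have vertex set $E(M)$, with two elements adjacent when some round flat contains both.
(In hindsight, the graph built in \cite{MP} is $\Gamma(M)$ with every vertex doubled.)
In Section \ref{SUPER} we show that its maximal cliques are the rotunda, and we obtain a rank identity for its separations by counting.
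In Section \ref{GRAPHS} we deduce that
\[
R(M)=C_{R}(\Gamma(M)).
\]
This is one half of Theorem \ref{main}.
The other half follows by applying the same equation to the cycle matroid of a cone.
We never need to follow a modular cover through an induction, or to reduce to a connected case, and loops and parallel elements are allowed throughout.
Beyond the elementary properties of rank and closure, the proof relies only on the description of chordal graphs by elimination orders.

The last two sections are not needed for Theorem \ref{main}.
They derive the other principal results of \cite{MP} from the same lemmas.
A \emph{rotunda tree} of $M$ is a tree on the set of rotunda in which, for each element $x$, the nodes containing $x$ induce a subtree.
Call a real function $\sigma$ on a family of sets a \emph{weighting} if $\sigma(X)<\sigma(Y)$ whenever $X\subsetneq Y$.
Rank and cardinality are weightings of any family of flats.
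The next result is \cite[Theorems 1.2 and 5.5]{MP}, and we prove it in Section \ref{TREES}.

\begin{theorem}
\label{trees}
Suppose $M$ is connected, supersolvable, and saturated.
Let $\sigma$ be a weighting of the intersections of pairs of distinct rotunda, and give each edge $RR'$ of $R(M)$ the weight $\sigma(R\cap R')$.
Then the rotunda trees of $M$ are precisely the maximum-weight spanning trees of $R(M)$, and their union is $R(M)$.
\end{theorem}

In Section \ref{WIDTH} we turn to the matroid tree-width of Hlin\v{e}n\'{y} and Whittle \cite{HW}.
We prove that rotunda trees are optimal tree-decompositions for all supersolvable matroids (Theorem \ref{width}).
The saturated case is \cite[Theorem 6.5]{MP}.

Our matroid terminology follows Oxley \cite{Oxley}.

\section{Preliminaries}

Everything in this section is known.

\subsection{Chordal graphs}

Graphs are finite and simple, and the empty set counts as a clique.
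A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ such that no edge joins $A-B$ to $B-A$.
In this case every clique is contained in $A$ or in $B$.
The following characterisation stems from Dirac \cite{Dirac}; see \cite[Theorem 4.1]{Golumbic}.

\begin{proposition}
\label{order}
A graph is chordal if and only if its vertices can be ordered so that the earlier neighbours of each vertex form a clique.
\end{proposition}

\subsection{Modularity}

For flats $F$ and $X$ we write
\[
\delta_{F}(X)=r(X)-r(X\cap F).
\]
We say that $\delta_{F}$ is \emph{monotone} if $\delta_{F}(X)\leq\delta_{F}(Y)$ for all flats $X\subseteq Y$.
The first part of the next result is a rank version of a lattice criterion (compare \cite[Theorem 1.4]{LS}), and the second is due to Brylawski \cite[Proposition 3.6]{Brylawski}.

\begin{proposition}
\label{monotone}
A flat $F$ is modular if and only if $\delta_{F}$ is monotone.
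The intersection of two modular flats is modular.
\end{proposition}

\begin{proof}
If $F$ is modular, then $\delta_{F}(X)=r(X\cup F)-r(F)$, which is monotone.
If $\delta_{F}$ is monotone, then $\delta_{F}(X)\leq\delta_{F}(\cl(X\cup F))=r(X\cup F)-r(F)$, and submodularity forces equality.
The second statement now follows from $\delta_{F\cap F'}(X)=\delta_{F}(X)+\delta_{F'}(X\cap F)$.
\end{proof}

\subsection{Roundness}

Two consequences of the definition will be used without comment.
Flats of rank at most one are round, and a round flat that is contained in the union of two flats is contained in one of them.

If $U$ is a set of vertices in the graph $G$, then $E[U]$ denotes the set of edges with both ends in $U$.
It is a flat of $M(G)$.
The next facts are classical (see \cite[Proposition 2.8]{Stanley} and \cite[Proposition 6.9.11 and p.~326]{Oxley}).
We prove them to keep the article self-contained, using the induced-path convexity studied by Farber and Jamison \cite{FJ}.

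\begin{proposition}
\label{graphic}
Let $G$ be a chordal graph.
The round flats of $M(G)$ are the sets $E[K]$ where $K$ is a clique, and $M(G)$ is supersolvable and saturated.
\end{proposition}

\begin{proof}
Let $V=V(G)$, and let $F$ be a round flat.
If $u$ and $v$ are distinct and non-adjacent, then $E[V-u]$ and $E[V-v]$ cover $E(G)$, so one of them contains $F$.
Thus the vertices incident with $F$ form a clique $K$.
The graph $(K,F)$ has at most one component because $F$ is round, so $F=E[K]$.
Conversely, if $K$ is a non-empty clique and $E[K]=A\cup B$, then $(K,A)$ or $(K,B)$ is connected, so $A$ or $B$ spans $E[K]$.
Hence $E[K]$ is round.

Call $U\subseteq V$ \emph{convex} if it contains every induced path whose ends are in $U$.
If $X$ is a flat, then the components of $(V,X)$ are induced subgraphs of $G$.
So each component that meets a convex set $U$ meets it in a connected subgraph.
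It follows that $\delta_{E[U]}(X)$ is $|V-U|$ minus the number of components that miss $U$.
This is monotone, so $E[U]$ is modular.

Cliques are convex, so $M(G)$ is saturated.
Now order $V$ as in Proposition \ref{order}.
The latest vertex of an induced path must be one of its ends, so every initial segment $U$ is convex.
Adding the next vertex to $U$ raises the rank of $E[U]$ by at most one, since its neighbours in $U$ form a clique.
Therefore $M(G)$ is supersolvable.
\end{proof}

\section{Supersolvability and separations}
\label{SUPER}

Throughout this section $M$ is a supersolvable matroid, not necessarily saturated.
We fix a chain $E_{0}\subset E_{1}\subset\cdots\subset E_{n}=E(M)$ of modular flats with $r(E_{i})=i$.

\begin{definition}
The \emph{layers} of $M$ are the sets $D_{i}=E_{i}-E_{i-1}$, for $1\leq i\leq n$.
We write $Q_{i}$ for $\cl(D_{i})$, and we set $Q_{0}=E_{0}$.
The \emph{level} of an element or a set is the least $i$ such that $E_{i}$ contains it.
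\end{definition}

Let $x$ and $y$ be in $D_{i}$, and let $P(x,y)$ be the flat $\cl(\{x,y\})\cap E_{i-1}$.
Because $E_{i-1}$ is modular, $P(x,y)$ has rank $r(\{x,y\})-1\leq 1$.
It contains neither $x$ nor $y$, so
\begin{equation}
\label{projection}
\cl(P(x,y)\cup x)=\cl(\{x,y\})=\cl(P(x,y)\cup y).
\end{equation}

The next statement is contained in \cite[Propositions 2.14 and 2.15]{MP}.
Our proof condenses the two-colouring argument used there, a version of which also appears in \cite{Tsujie}.

\begin{proposition}
\label{round}
For $1\leq i\leq n$, both $Q_{i}$ and $Q_{i}\cap E_{i-1}$ are round.
\end{proposition}

\begin{proof}
Let $Z$ be either of these flats, and let $A$ and $B$ be flats with union $Z$.
For any $x,y\in D_{i}$ the round flat $P(x,y)$ lies in $Z$, and hence in $A$ or $B$.
By \eqref{projection},
\[
\cl(A\cup x)=\cl(A\cup y)\quad\text{or}\quad\cl(B\cup x)=\cl(B\cup y).
\]
Since a graph or its complement is connected, one of these two equivalence relations on $D_{i}$ has a single class.
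So we may assume that $Q_{i}\subseteq\cl(A\cup x)$ for every $x\in D_{i}$.

If $Z=Q_{i}\cap E_{i-1}$, then $r(A)\geq r(Q_{i})-1\geq r(Z)$, so $A=Z$.
If $Z=Q_{i}$, then either $A$ meets $D_{i}$ and $A=Z$, or $B$ contains $D_{i}$ and $B=Z$.
\end{proof}

Recall that two elements are adjacent in $\Gamma(M)$ when they lie in a common round flat.

\begin{lemma}
\label{chordal}
The graph $\Gamma(M)$ is chordal, and its maximal cliques are the rotunda of $M$.
\end{lemma}

\begin{proof}
Order the elements by increasing level, breaking ties arbitrarily.
Let $x$ have level $i$, and let $y$ be an earlier neighbour of $x$.
We claim that $y\in Q_{i}$.
This is clear if $i=0$.
Otherwise, choose a round flat $F$ containing $x$ and $y$ whose level, $j\geq i$, is as small as possible.
As $F$ is contained in $E_{j-1}\cup Q_{j}$ but not in $E_{j-1}$, it is contained in $Q_{j}$.
If $j>i$, then $Q_{j}\cap E_{j-1}$ contains $x$ and $y$, and it is round by Proposition \ref{round}.
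This contradicts the choice of $F$, so $j=i$ and the claim holds.

Thus each element lies with all its earlier neighbours in one of the round flats $Q_{i}$.
Round flats are cliques, so $\Gamma(M)$ is chordal by Proposition \ref{order}.
By considering the last vertex of a clique, we also see that every clique is contained in a round flat.
Hence the maximal cliques and the maximal round flats coincide.
\end{proof}

Next we compute ranks by counting layers.
For flats this is a familiar consequence of \cite[Proposition 3.2]{Stanley}; see also \cite{CFK}.
We need it for sets that are not yet known to be flats.

\begin{proposition}
\label{count}
Let $X$ be a subset of $E(M)$ such that every $X\cap Q_{i}$ is a flat.
Then $r(X)$ is the number of layers that meet $X$.
\end{proposition}

\begin{proof}
If $X$ misses $D_{i}$, then $X\cap E_{i}=X\cap E_{i-1}$.
Otherwise, fix $x\in X\cap D_{i}$.
For each $y\in X\cap D_{i}$ the flat $X\cap Q_{i}$ contains $P(x,y)$.
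So \eqref{projection} shows that $(X\cap E_{i-1})\cup x$ spans $X\cap E_{i}$.
As $x$ is outside the flat $E_{i-1}$, we get $r(X\cap E_{i})=r(X\cap E_{i-1})+1$.
Now sum over $i$.
\end{proof}

The identity in the next lemma is the heart of the proof.
Once $A$ and $B$ are known to be flats, the final assertion is also a case of \cite[Proposition 3.19]{Brylawski}.

\begin{lemma}
\label{separation}
Let $(A,B)$ be a separation of $\Gamma(M)$ such that $S=A\cap B$ is a flat.
Then every flat $X$ satisfies
\begin{equation}
\label{identity}
r(X\cap A)+r(X\cap B)=r(X)+r(X\cap S).
\end{equation}
Moreover $A$ and $B$ are flats, and they are modular if $S$ is modular.
\end{lemma}

\begin{proof}
Each $Q_{i}$ is a clique, so it lies in $A$ or in $B$.
Hence $X\cap A\cap Q_{i}$ and $X\cap B\cap Q_{i}$ are, in some order, the flats $X\cap Q_{i}$ and $X\cap S\cap Q_{i}$.
Thus Proposition \ref{count} applies to all four sets in \eqref{identity}, and each layer contributes equally to the two sides.
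This proves \eqref{identity}.

Taking $X=\cl(A)$ gives $r(\cl(A)\cap B)=r(S)$.
As $S$ is a flat contained in $\cl(A)\cap B$, these sets are equal, and so $\cl(A)=A$.
Symmetrically, $B$ is a flat.
Now \eqref{identity} reads $\delta_{A}(X)=\delta_{S}(X\cap B)$.
If $S$ is modular, then Proposition \ref{monotone} shows that $A$ is modular, and likewise $B$.
\end{proof}

\section{Rotunda graphs and reduced clique graphs}
\label{GRAPHS}

\begin{lemma}
\label{equal}
If $M$ is supersolvable and saturated, then $R(M)=C_{R}(\Gamma(M))$.
\end{lemma}

\begin{proof}
The two graphs have the same vertices, by Lemma \ref{chordal}.
Let $R$ and $R'$ be distinct rotunda and let $S=R\cap R'$.
Adjacency in either graph requires $S\ne\emptyset$, so we assume this.

Suppose that $(A,B)$ is a modular cover satisfying \eqref{certificate}.
Every round flat lies in $A$ or $B$, so $(A,B)$ is a separation of $\Gamma(M)$.
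Hence every path from $R-R'$ to $R'-R$ meets $A\cap B=S$.

Conversely, suppose that every such path meets $S$.
Let $U$ be the vertex set of the component of $\Gamma(M)-S$ that contains the non-empty clique $R-S$, so that $U$ misses $R'$.
Then $(A,B)=(S\cup U,\,E(M)-U)$ is a separation satisfying \eqref{certificate}.
Neither set is $E(M)$, since $A$ misses $R'-S$ and $B$ misses $R-S$.
Because $M$ is saturated, $R$ and $R'$ are modular, and so is $S$ by Proposition \ref{monotone}.
By Lemma \ref{separation}, $(A,B)$ is a modular cover.
\end{proof}

The \emph{cone} $G^{+}$ is obtained from the graph $G$ by adding a vertex $a$ that is adjacent to all other vertices.
Cordovil, Forge, and Klein \cite{CFK} attach a different chordal graph to a binary supersolvable matroid, with the layers as its vertices, and they use the cone to show that every chordal graph arises.
The same device works here.

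\begin{lemma}
\label{cone}
Let $G$ be a chordal graph.
Then $M=M(G^{+})$ is supersolvable and saturated, and $C_{R}(\Gamma(M))$ is isomorphic to $C_{R}(G)$.
\end{lemma}

\begin{proof}
The cone is chordal, so Proposition \ref{graphic} gives the first statement.
For an edge $e$ of $G^{+}$, let $\bar{e}$ be the set of its ends other than $a$.
For $U\subseteq V(G)$, let $U^{+}=E[U\cup a]=\{e\colon\bar{e}\subseteq U\}$.
By Proposition \ref{graphic}, the map $C\mapsto C^{+}$ is a bijection from the maximal cliques of $G$ to the rotunda of $M$, which are the maximal cliques of $\Gamma(M)$.
In particular, distinct edges $e$ and $f$ are adjacent in $\Gamma(M)$ exactly when $\bar{e}\cup\bar{f}$ is a clique of $G$.

Let $C_{1}$ and $C_{2}$ be distinct maximal cliques of $G$, and let $S=C_{1}\cap C_{2}$.
Then $C_{1}^{+}\cap C_{2}^{+}=S^{+}$, which is empty if and only if $S$ is.
A path $v_{0},\ldots,v_{k}$ from $C_{1}$ to $C_{2}$ that avoids $S$ gives the path $av_{0},\ldots,av_{k}$ of $\Gamma(M)$ from $C_{1}^{+}$ to $C_{2}^{+}$ that avoids $S^{+}$.
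Conversely, given a path $e_{0},\ldots,e_{k}$ of the latter kind, choose $v_{j}\in\bar{e}_{j}-S$ for each $j$.
Consecutive choices are equal or adjacent, so $G-S$ has a path from $C_{1}$ to $C_{2}$.
Thus $C\mapsto C^{+}$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of \textup{Theorem \ref{main}}]
If $M$ is supersolvable and saturated, then $\Gamma(M)$ is chordal and $R(M)=C_{R}(\Gamma(M))$, by Lemmas \ref{chordal} and \ref{equal}.
If $G$ is chordal, then $M(G^{+})$ is supersolvable and saturated and $C_{R}(G)\cong R(M(G^{+}))$, by Lemmas \ref{equal} and \ref{cone}.
\end{proof}

\section{Rotunda trees and clique trees}
\label{TREES}

A \emph{clique tree} of a graph is a tree on its maximal cliques in which the nodes containing any given vertex induce a subtree.
Gavril \cite{Gavril} proved that every chordal graph has one.
By Lemma \ref{chordal}, the rotunda trees of a supersolvable matroid $M$ are exactly the clique trees of $\Gamma(M)$.

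For a pair $e=CC'$ of maximal cliques we write $S_{e}=C\cap C'$.
Let $e$ be an edge of a clique tree $T$, and let $A$ and $B$ be the unions of the nodes in the two components of $T-e$.
It is immediate from the definition that $(A,B)$ is a separation with $A\cap B=S_{e}$.
We say that $e$ \emph{displays} this separation.

The next result is stated in \cite{GHP} for the cardinality weighting, and proved in general in \cite{MPgraph}.
We include a proof, which uses the exchange argument of \cite{BP,MPgraph}.

\begin{proposition}
\label{clique-trees}
Let $G$ be a connected chordal graph, and let $\sigma$ be a weighting of the sets $S_{e}$.
Give each edge $e$ of $C_{R}(G)$ the weight $\sigma(S_{e})$.
Then the clique trees of $G$ are precisely the maximum-weight spanning trees of $C_{R}(G)$, and their union is $C_{R}(G)$.
\end{proposition}

\begin{proof}
Let $T$ be any clique tree.
If $f=KK'$ is an edge of $T$, then the displayed separation shows that $S_{f}$ meets every path from $K-K'$ to $K'-K$.
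Such a path exists, so $S_{f}\ne\emptyset$.
Hence $T$ is a spanning tree of $C_{R}(G)$.

Let $e=CC'$ be an edge of $C_{R}(G)$, and let $P_{e}$ be the path of $T$ from $C$ to $C'$.
Every edge $f$ of $P_{e}$ satisfies $S_{e}\subseteq S_{f}$.
If $S_{e}=S_{f}$, then $T-f+e$ is a clique tree, because the subtree of nodes containing a given vertex either avoids $f$ or contains $P_{e}$.
Equality does hold for some $f$, since otherwise we could choose a vertex from each $S_{f}-S_{e}$ and so connect $C$ to $C'$ in $G-S_{e}$.
Thus $e$ is in a clique tree.

Finally, let $T'$ be any maximum-weight spanning tree of $C_{R}(G)$.
If $e$ is in $T'$ but not $T$, choose an edge $f$ of $P_{e}$ that joins the two components of $T'-e$.
Comparing $T'$ with $T'-e+f$ gives $\sigma(S_{f})\leq\sigma(S_{e})$, so $S_{e}=S_{f}$.
Hence $T-f+e$ is a clique tree with the same weight as $T$, and it shares one more edge with $T'$.
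By repeating this step we reach $T'$.
So $T'$ is a clique tree and $T$ has maximum weight.
\end{proof}

\begin{proof}[Proof of \textup{Theorem \ref{trees}}]
By Lemmas \ref{chordal} and \ref{equal} and Proposition \ref{clique-trees}, we need only show that $\Gamma(M)$ is connected.
Suppose it has a separation into disjoint non-empty sets $A$ and $B$.
A loop of $M$ would be adjacent to every other element, so there are no loops and $\emptyset$ is a flat.
Now \eqref{identity} with $X=E(M)$ gives $r(A)+r(B)=r(M)$, which is impossible as $M$ is connected.
\end{proof}

\section{Tree-width}
\label{WIDTH}

We use the definition of Hlin\v{e}n\'{y} and Whittle \cite{HW}, in the form given in \cite{MP}.

\begin{definition}
A \emph{tree-decomposition} of $M$ consists of a tree $T$ and sets $\tau(t)$, for $t\in V(T)$, whose union is $E(M)$.
Given a node $t$, let $T_{1},\ldots,T_{d}$ be the components of $T-t$.
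Let $A_{i}$ be the union of the sets $\tau(s)$ with $s$ in $T_{i}$, and let $B_{i}$ be the union of those with $s$ not in $T_{i}$.
The \emph{node-width} of $t$ is
\[
w(t)=\sum_{i=1}^{d}r(B_{i})-(d-1)r(M).
\]
The largest node-width is the \emph{width} of the decomposition, and $\tw(M)$ is the least width that a tree-decomposition can have.
\end{definition}

Note that $A_{i}\subseteq B_{j}$ when $i\ne j$.
We view a rotunda tree as a tree-decomposition by setting $\tau(R)=R$.

\begin{theorem}
\label{width}
Let $M$ be a supersolvable matroid, and let $k$ be the largest rank of a rotunda.
Then $M$ has a rotunda tree, every rotunda tree has width $k$, and $\tw(M)=k$.
\end{theorem}

\begin{proof}
Any clique tree of the chordal graph $\Gamma(M)$ is a rotunda tree.
Let $R$ be a node in a rotunda tree.
Each pair $(A_{i},B_{i})$ at this node is a displayed separation, and $A_{i}\cap B_{i}$ is a flat contained in $R$.
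So $B_{i}$ is a flat by Lemma \ref{separation}, and Proposition \ref{count} lets us compute $w(R)$ one layer at a time.
A layer that meets $R$ meets every $B_{i}$, so it contributes one.
A layer that misses $R$ lies in another rotunda, and hence in some $A_{i}$.
It then misses $B_{i}$ and lies in every other $B_{j}$, so it contributes zero.
Thus $w(R)=r(R)$, and the tree has width $k$.

Now take any tree-decomposition, and let $R$ be a rotunda of rank $k$.
For each edge of the tree, the union of the sets on one of its sides spans $R$, because $R$ is round.
Direct the edge towards such a side, and let $t$ be a node with no outgoing edge.
At this node every $\cl(B_{i})$ contains $R$.
Put $W_{0}=E(M)$ and $W_{i}=W_{i-1}\cap\cl(B_{i})$.
Since $W_{i-1}$ contains $A_{i}$, we have $W_{i-1}\cup B_{i}=E(M)$, and submodularity gives
\[
r(B_{i})-r(M)\geq r(W_{i})-r(W_{i-1}).
\]
Summing over $i$, we conclude that $w(t)\geq r(W_{d})\geq r(R)=k$.
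\end{proof}

\end{document}
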